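\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short proof of polynomial decay in Bernoulli line percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hil\'ario and Sidoravicius proved a power-law lower bound for the truncated connectivity function of Bernoulli line percolation on $\Z^d$, $d\geq3$. We give a short proof of their theorem. We find open crossings in two coordinate planes that follow one and the same Lipschitz graph, and we combine them into a path in space by a single parity argument. No paths have to be glued, and the case $d\geq 4$ requires only a small change in one planar parameter.
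\end{abstract}

\maketitle

\section{Introduction}

Deleting whole lines from a lattice, rather than single sites, creates correlations that do not fade with distance. The resulting model, Bernoulli line percolation, was simulated by Kantor \cite{Kan86} and studied rigorously by Hil\'ario and Sidoravicius \cite{HS19}. Their main theorem says that long finite clusters are only polynomially rare in a region of parameters that meets both phases. The purpose of this note is to give a simpler proof of it.

We first recall the model. Fix $d\geq3$ and $\mathbf p=(p_1,\dots,p_d)\in[0,1]^d$. Each line of $\Z^d$ parallel to the $i$-th axis is kept with probability $p_i$ and deleted otherwise, independently of all other lines. The sites lying on no deleted line form the \emph{vacant set} $\mathcal V$, and its connected components are called clusters. We write $\{\mathbf0\leftrightarrow\partial B(n),\ \mathbf0\nleftrightarrow\infty\}$ for the event that the origin lies in a finite cluster containing a site of $\ell_\infty$-norm $n$. Let $p_c(\Z^2)$ be the threshold of Bernoulli site percolation on the square lattice.

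\begin{theorem}[{\cite[Theorem 1.2]{HS19}}]\label{t:main}
Let $p_2,p_3>p_c(\Z^2)$. There is $p_\bullet=p_\bullet(p_2,p_3)\in(0,1)$ with the following property. Suppose that $p_1\in(0,1)$, that $p_2,\dots,p_d$ are not all equal to $1$, and that either $d=3$, or $d\geq4$ and $p_4\cdots p_d\geq p_\bullet$. Then there are $\alpha(\mathbf p),\alpha'(\mathbf p)>0$ such that
\begin{equation}\label{e:main}
\PP_{\mathbf p}\big(\mathbf0\leftrightarrow\partial B(n),\ \mathbf0\nleftrightarrow\infty\big)\geq\alpha'(\mathbf p)\,n^{-\alpha(\mathbf p)}\qquad\text{for all }n\geq1.
\end{equation}
\end{theorem}

The exclusion of $p_2=\dots=p_d=1$ is left implicit in \cite{HS19}, but it is necessary. In that case $\mathcal V$ is a union of lines and has no finite cluster.

We now describe the argument and say where its ingredients come from.

\medskip
\noindent\textbf{The diagonal band.}

\smallskip
\noindent Take $d=3$, write sites as $(t,x,y)$ and call $t$ the height. At a cost exponential in $|A|$, one can keep the vertical lines over a finite set $A$ and delete those around it. It then remains to climb to height $n$ above $A$. The other two families of lines define supercritical percolations in the $(t,x)$- and $(t,y)$-planes, and each of these crosses a rectangle of height $n$ and width $O(\log n)$. Two such crossings can be lifted to a path in space. If they are chosen with no regard to each other, however, we only know that the lift lies above a square of area $O(\log^2n)$, which is too expensive. As in \cite{HS19}, we take for $A$ a band of bounded width and length $O(\log n)$ along the diagonal $x=y$.

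\medskip
\noindent\textbf{One lift instead of many.}

\smallskip
\noindent To stay above the band, the proof in \cite{HS19} follows a path of good three-dimensional blocks. It lifts planar crossings block by block and joins the lifts by a case analysis; see Sections 4.2 and 6.1 there.

We arrange instead that both planar crossings stay near the graph of one Lipschitz function of the height. Then \emph{any} two of their sites at equal height are close to each other. So every lift lies above the band, however much the crossings backtrack, and one lift of the two entire crossings is enough. Moreover, since the band has bounded width, the lines in the directions $4,\dots,d$ can be absorbed into one of the planar percolations. The proof needs neither domination by product measures nor the Harris--FKG inequality.

\medskip
\noindent\textbf{Related work.}

\smallskip
\noindent The square and the band both appear in \cite{SHS+16}, in a study of cluster shapes and spanning probabilities for $d=3$. A block-by-block construction for a model with one family of lines is given in \cite{GHS17}, and \cite{AHLS21} extends the power-law bound to models in which higher-dimensional subspaces are deleted.

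Our two lemmas are known in substance, and we prove both in full. Lemma \ref{l:lip} is the Lipschitz percolation argument of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDG+10}, adapted to a dependent setting. Lemma \ref{l:lift}, which replaces the lifting lemma of \cite{HS19}, is the mountain climbing theorem \cite{Whi66,GPY89} with its classical proof by counting degrees \cite{Tuc95}. That count was used in percolation by Pete \cite{Pet08} and, as far as we recall, it also serves to lift paths in \cite{AHLS21}. Our contribution is the reduction of Theorem \ref{t:main} to the planar Proposition \ref{p:close}.

\section{Mathematical setting}

Let $\mathcal P_i=\{v\in\Z^d:v_i=0\}$ and let $\pi_i:\Z^d\to\mathcal P_i$ be the orthogonal projection. Under $\PP=\PP_{\mathbf p}$, the variables $\omega_i(w)$, for $1\le i\le d$ and $w\in\mathcal P_i$, are independent, and $\omega_i(w)$ is Bernoulli with mean $p_i$. The vacant set is
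\[
\mathcal V=\{v\in\Z^d:\ \omega_i(\pi_i(v))=1\text{ for all }i\}.
\]
Its law is translation invariant. We identify $\Z^3$ with $\Z^3\times\{0\}^{d-3}$.

Intervals are intervals of integers. In every dimension the first coordinate is called the \emph{height}. A \emph{path} is a sequence of distinct sites in which consecutive sites are nearest neighbors. In a \emph{$*$-path} of $\Z^2$, consecutive sites are only required to be at $\ell_\infty$-distance $1$. An \emph{$n$-crossing} is a path in $\Z^2$ that starts at height $0$, ends at height $n$, and otherwise has heights strictly between $0$ and $n$. Every nearest-neighbor walk from height $0$ to a height at least $n$ contains an $n$-crossing.

We use two classical facts about the square lattice, and no other outside result.

\begin{itemize}
\item[(D)] \emph{Duality} \cite[Chapter 2]{Kes82}. Let each site of $R=[0,n]\times[-w,w]$ be open or closed. Then $R$ contains either an open $n$-crossing or a closed $*$-path joining the two sides $[0,n]\times\{\pm w\}$, and never both. In particular, every $n$-crossing in $R$ meets every $*$-path in $R$ that joins the two sides.

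\smallskip
\item[(E)] \emph{Exponential decay} \cite{Rus81,Men86,AB87}. For $p>p_c(\Z^2)$ there is $\psi>0$ such that, in Bernoulli site percolation on $\Z^2$ with parameter at least $p$, the probability that a closed $*$-path from the origin reaches $\ell_\infty$-distance $r$ is at most $e^{-\psi r}$, for all $r\geq1$.
\end{itemize}

\section{Polynomial decay}

In Subsection \ref{s:planar} we find two planar crossings that stay close to each other. In Subsection \ref{s:lift} we lift them to $\Z^3$, and in Subsection \ref{s:proof} we enclose the lift in a finite cluster. Throughout, $n\geq1$ and
\[
m=\lceil\log_2(8n)\rceil .
\]

\subsection{Two crossings in a common corridor}\label{s:planar}

\begin{lemma}\label{l:lip}
Let the sites of $\Z^2$ be declared good or bad at random, in such a way that
\begin{equation}\label{e:sparse}
\PP(\text{all sites of $S$ are bad})\leq36^{-|S|}\qquad\text{for every finite }S\subset\Z^2.
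\end{equation}
With probability at least $1/2$ there is a function $f:[0,n]\to[0,m-1]$ such that all the sites $(k,f(k))$ are good and $|f(k+1)-f(k)|\leq1$ for $0\le k<n$.
\end{lemma}

\begin{proof}
We allow the following moves within $[0,n]\times\Z$. From $(k,j)$ one may always move to $(k\pm1,j-1)$, and one may move to $(k,j+1)$ if $(k,j)$ is bad. Let $G$ be the set of sites that can be reached from $[0,n]\times\{0\}$ in zero or more moves.

Suppose that $G$ contains a site $(k,j)$ with $j\geq m$. A shortest sequence of moves reaching it visits distinct sites and has length $\ell\geq m$. At least half of its moves increase the second coordinate, and these start at bad sites. There are at most $(n+1)3^\ell$ candidate sequences of length $\ell$. By \eqref{e:sparse}, the probability that $G$ contains such a site is therefore at most
\[
(n+1)\sum_{\ell\geq m}3^\ell\,36^{-\ell/2}=2(n+1)2^{-m}\leq\tfrac12 .
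\]

If $G$ contains no such site, set $f(k)=\max\{j:(k,j)\in G\}\in[0,m-1]$. The site $(k,f(k))$ is good, since otherwise $(k,f(k)+1)$ would be in $G$. If $k,k'\in[0,n]$ are neighbors, then $(k',f(k)-1)\in G$, so $f(k')\geq f(k)-1$. Exchanging $k$ and $k'$ gives $|f(k)-f(k')|\le1$.
\end{proof}

\begin{proposition}\label{p:close}
For every $p>p_c(\Z^2)$ there is an integer $K=K(p)\geq1$, not depending on $n$, with the following property. Let $\xi$ and $\xi'$ be independent Bernoulli site percolations on $\Z^2$ with parameters at least $p$. With probability at least $1/2$, the rectangle $R=[0,n]\times[-Km,Km]$ contains a $\xi$-open $n$-crossing $\gamma$ and a $\xi'$-open $n$-crossing $\gamma'$ such that
\begin{equation}\label{e:close}
|x-y|\leq K\qquad\text{whenever }(t,x)\in\gamma\text{ and }(t,y)\in\gamma'.
\end{equation}
\end{proposition}

\begin{proof}
With $\psi$ as in (E), fix an integer $L\geq 1$ such that $2(2L+1)^2e^{-\psi L}\leq36^{-25}$, and put $K=8L$. For $u\in\Z^2$ let
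\[
Q(u)=Lu+[-L,L]^2,\qquad Q^+(u)=Lu+[-2L,2L]^2 .
\]
Call $u$ \emph{bad} if, in at least one of $\xi$ and $\xi'$, a closed $*$-path inside $Q^+(u)$ joins $Q(u)$ to the boundary of $Q^+(u)$. By (E), this has probability at most $36^{-25}$. Any finite set $S$ contains at least $|S|/25$ sites that are congruent modulo $5\Z^2$. Their boxes $Q^+$ are disjoint, so they are bad independently. Hence \eqref{e:sparse} holds, and with probability at least $1/2$ there is a function $f$ as in Lemma \ref{l:lip}.

Given such an $f$, put $u_k=(k,f(k))$ and define the \emph{corridor}
\[
T=\bigcup_{k=0}^nQ^+(u_k).
\]
It lies in $\Z\times[-2L,(m+1)L]$, strictly between the two sides of $R$. If $(t,x)\in Q^+(u_k)$ and $(t,y)\in Q^+(u_{k'})$, then $|k-k'|\leq4$, and so
\[
|x-y|\leq4L+L|f(k)-f(k')|\leq K.
\]
Thus any two crossings contained in $T$ satisfy \eqref{e:close}. It remains to find an open $n$-crossing in $T\cap R$ for each of $\xi$ and $\xi'$.

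Suppose there is none for $\xi$, say. By (D), the two sides of $R$ are joined by a $*$-path $\lambda\subset R$, each of whose sites is $\xi$-closed or outside $T$. Since $Lu_{k+1}\in Q(u_k)$, the set $\bigcup_kQ(u_k)$ contains a nearest-neighbor walk from $Lu_0$ to $Lu_n$, and hence an $n$-crossing in $R$. By (D) again, $\lambda$ visits some $Q(u_k)$. As $\lambda$ ends outside $T$, a piece of it joins $Q(u_k)$ to the boundary of $Q^+(u_k)$ inside $Q^+(u_k)$. This piece lies in $T$, so it is $\xi$-closed. This contradicts the fact that $u_k$ is good.
\end{proof}

\subsection{Lifting the crossings}\label{s:lift}

\begin{lemma}\label{l:lift}
For any two $n$-crossings $\gamma$ and $\gamma'$, the set
\[
W=\{(t,x,y)\in\Z^3:\ (t,x)\in\gamma,\ (t,y)\in\gamma'\}
\]
contains a path from height $0$ to height $n$.
\end{lemma}

\begin{proof}
Call an edge \emph{vertical} if it changes the height. Removing the vertical edges of a crossing cuts it into segments of constant height, possibly single sites, which we call \emph{ledges}. Each crossing has exactly one ledge at height $0$ and one at height $n$, and each of these meets one vertical edge of the crossing. Every other ledge meets exactly two.

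Define a finite graph $H$ as follows. Its vertices are the pairs formed by a ledge of $\gamma$ and a ledge of $\gamma'$ at the same height. It has one edge for each pair formed by a vertical edge of $\gamma$ and a vertical edge of $\gamma'$ between the same two heights. This edge joins the pair of ledges at the lower ends to the pair of ledges at the upper ends.

Consider a vertex of $H$ whose two ledges have, respectively, $a$ and $a'$ edges going up, and $b$ and $b'$ edges going down. Its degree is $aa'+bb'$. At heights strictly between $0$ and $n$ we have $a+b=a'+b'=2$, so $a\equiv b$ and $a'\equiv b'$ modulo $2$, and the degree is even. The only remaining vertices are one at height $0$ and one at height $n$, both of degree $1$. The sum of the degrees in each component of $H$ is even, so these two vertices lie in the same component.

Finally, a vertex $(\{t\}\times I,\{t\}\times I')$ of $H$ corresponds to the connected rectangle $\{t\}\times I\times I'\subset W$. An edge of $H$ corresponds to an edge of $\Z^3$, from some $(t,x,y)$ to $(t+1,x,y)$, that joins the two rectangles concerned. So the path found in $H$ yields a path in $W$.
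\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix $p$ with $p_c(\Z^2)<p<\min\{p_2,p_3\}$. Let $K=K(p)$ be given by Proposition \ref{p:close}, and set
\[
p_\bullet=(p/p_3)^{1/(2K+1)}\in(0,1).
\]
Recalling that $\pi_i$ fixes $\Z^3$ for $i\geq4$, define
\[
\xi(t,x)=\omega_3(t,x,0)\prod_{y:\,|y-x|\leq K}\ \prod_{i=4}^d\omega_i(t,x,y),\qquad\xi'(t,y)=\omega_2(t,0,y),
\]
where empty products equal $1$. No variable is used twice in these formulas. Hence $\xi$ and $\xi'$ are independent Bernoulli site percolations, with parameters $p_3(p_4\cdots p_d)^{2K+1}\geq p$ and $p_2\geq p$. Let $F$ be the event in Proposition \ref{p:close}. It is independent of $\omega_1$, and $\PP(F)\geq1/2$.

Next consider the band
\[
A=\{(0,x,y):\ |x|\leq Km,\ |x-y|\leq K\}\subset\mathcal P_1 ,
\]
for which $|A|=(2Km+1)(2K+1)\leq9K^2(\log_2n+4)$. Let $E$ be the event that $\omega_1=1$ on $A$ and $\omega_1=0$ at all sites of $\mathcal P_1\setminus A$ adjacent to $A$. Then
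\[
\PP(E)\geq p_1^{|A|}(1-p_1)^{2(d-1)|A|}.
\]

On $E\cap F$, the set $W$ of Lemma \ref{l:lift} is vacant. Indeed, let $(t,x,y)\in W$. By \eqref{e:close} we have $(0,x,y)\in A$, so the line through $(t,x,y)$ in direction $1$ is kept. The line in direction $2$ is kept because $\xi'(t,y)=1$. The other lines are kept because $\xi(t,x)=1$ and $|x-y|\leq K$. Thus some site of $A$ is joined to height $n$ within $\mathcal V$.

On $E$, every cluster that meets $A$ is almost surely finite. To see this, note that such a cluster is confined to the tube $\pi_1^{-1}(A)$. Choose $j\geq2$ with $p_j<1$. The events that all lines in direction $j$ meeting the slice $A+(t,0,\dots,0)$ are deleted are independent as $t$ ranges over $\Z$, and they have the same positive probability. Almost surely one of them occurs with $t>0$ and another with $t<0$, and the cluster is trapped between these two slices.

So, almost surely on $E\cap F$, some $v\in A$ lies in a finite cluster that reaches $\ell_\infty$-distance $n$ from $v$. Put $\kappa=\frac12p_1(1-p_1)^{2(d-1)}\in(0,1)$. A union bound over $v$, translation invariance and the inequality $2|A|\leq2^{|A|}$ give
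\[
\PP\big(\mathbf0\leftrightarrow\partial B(n),\ \mathbf0\nleftrightarrow\infty\big)\geq\frac{\PP(E)\,\PP(F)}{|A|}\geq\kappa^{|A|}\geq\kappa^{36K^2}\,n^{-9K^2\log_2(1/\kappa)} .
\]
This is \eqref{e:main}. \qed

\end{document}
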